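# A short proof of bulk universality for deformed Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Lee, Schnelli, Stetler and Yau that the locally averaged bulk correlation functions of a deformed Wigner matrix $V+W$ agree asymptotically with those of the GOE or GUE. We follow the loop-equation strategy of Bourgade and Huang, but do not quote their characterization theorem. We reprove the uniqueness statement by integrating one differential inequality along three explicit paths. We then verify the loop equations for $V+W$ using a weak local law, proved here, and a $2\times2$ Schur complement.

## 1. Introduction

### 1.1 The theorem

Put $\theta=1/2$ in the real symmetric case and $\theta=1$ in the complex Hermitian case. Let $(e_\mu)$ be the standard orthonormal basis of the corresponding space of $N\times N$ matrices. In terms of matrix units it consists of $e_{aa}$, $(e_{ab}+e_{ba})/\sqrt2$ and, in the complex case, $i(e_{ab}-e_{ba})/\sqrt2$, for $a<b$. A *Wigner matrix* is $W=\sum_\mu W_\mu e_\mu$, with independent real $W_\mu$ such that
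$$\mathbb EW_\mu=0,\qquad \mathbb EW_\mu^2=\frac1{\theta N},\qquad \mathbb E|\sqrt N W_\mu|^p\le C_p\quad\text{for all }p .$$
Thus $\mathbb E|W_{ab}|^2=1/N$ for $a\ne b$. We write $W^{\rm G}$ for the Gaussian case, the GOE or GUE.

For a probability measure $\nu$ on $\mathbb R$ and $z\in\mathbb C^+$, the equation
$$m=\int\frac{\nu(dv)}{v-z-m}\tag{1}$$
has a unique solution $m=m_\nu(z)\in\mathbb C^+$, and it is holomorphic in $z$ [P]. The deformed semicircle density is $\rho_\nu(E)=\pi^{-1}\operatorname{Im}m_\nu(E+i0)$. For $\nu=\delta_0$ it is the semicircle density $\rho_{\rm sc}$.

Fix $n\geq1$ and $f\in C_c(\mathbb R^n)$. For a random matrix $H$ with eigenvalues $\lambda_i$, put
$$\mathcal C_H(x,\rho)=\mathbb E\sum_{i_1,\dots,i_n\ \rm distinct}f\big(N\rho(\lambda_{i_1}-x),\dots,N\rho(\lambda_{i_n}-x)\big).$$
Up to the factor $N!/(N^n(N-n)!)\to1$, this is the integral of $f$ against the rescaled $n$-point correlation function at energy $x$.

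**Theorem 1.** *Let $H=V+W$, where $W$ is a Wigner matrix and $V=\operatorname{diag}(V_a)$ is real. Assume one of the following.*

- *(D) $V$ is deterministic, $\|V\|\le N^C$, and $\nu_N=N^{-1}\sum_a\delta_{V_a}$ converges weakly to a probability measure $\nu$.*
- *(R) The $V_a$ are i.i.d. with compactly supported law $\nu$, and are independent of $W$.*

*Suppose that $\rho_\nu(E)>0$, $|E'|<2$, $\delta>0$ and $N^{-1+\delta}\le b_N\to0$. Then*
$$\frac1{2b_N}\int_{E-b_N}^{E+b_N}\mathcal C_H\big(x,\rho_\nu(E)\big)\,dx\qquad\text{and}\qquad \mathcal C_{W^{\rm G}}\big(E',\rho_{\rm sc}(E')\big)\tag{2}$$
*converge to the same finite limit as $N\to\infty$.*

This contains both main theorems of Lee, Schnelli, Stetler and Yau [LSSY, Theorems 2.5 and 2.6]. Section 6 checks that their hypotheses imply ours. For random $V$ they require $b_N\ge N^{-1/2+\delta}$. We do not consider their separate result at the spectral edge.

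### 1.2 Previous proofs

The deformed GUE was treated by T. Shcherbina [S] using exact formulas. The proof in [LSSY] has three steps: an optimal local law with rigidity, relaxation of Dyson Brownian motion, and a Green function comparison. Its second step uses rigidity for $\beta$-ensembles and the gap universality theorem of Erdős and Yau [EY].

The relaxation step was made general by Landon and Yau [LY] and by Erdős and Schnelli [ES]. Landon, Sosoe and Yau [LSY] established it at fixed energy, and Bourgade [B] simplified it for Wigner matrices. The three-step method now covers much more general matrices [EKS].

The simplest route known to us is that of Bourgade and Huang [BH]. They prove that the microscopic loop equations characterize the $\mathrm{Sine}_\beta$ process for rational $\beta$. Given this theorem and the local law, universality for Wigner matrices follows quickly. The difficulty lies in the characterization. They derive a system of linear differential equations in $J$ variables and show by a Gröbner basis argument that its solution space has dimension $2^J$. They then classify the solutions by their asymptotics and identify the relevant one.

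For models less symmetric than Wigner matrices, verifying the loop equations also requires quantum unique ergodicity. Guionnet, Huang and Wang [GHW] carry this out for polynomials in Wigner matrices, using a two-resolvent local law.

### 1.3 What is new

Our contribution is the proof, which simplifies both parts of the loop-equation route.

1. **Uniqueness without solving the differential equations (§2.3–2.4).** We neither construct nor classify solutions. A short computation diagonalizes the system up to an integrable error. Integrating along three paths then shows that the difference of two probabilistic solutions vanishes.
2. **Removal of $V$ by a second-moment computation (§4).** The matrix $V$ enters the loop equations through a single term. After the energy average, this term is controlled by the second moments of off-diagonal resolvent entries. A $2\times2$ Schur complement gives these moments.

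The proof uses no optimal local law, rigidity, two-resolvent law, Dyson Brownian motion, comparison theorem, or formula for the Gaussian ensembles. It gives no rate of convergence. For general $V$ it gives the energy-averaged statement of [LSSY], not the later fixed-energy one. For $V=0$ it works at fixed energy.

The remaining ideas are known, and we include their proofs.

- The loop equations, the observable of §2.2 and its differential equations are from [BH]; see also [DL].
- Lemma 3 follows the idea of [BMP], also used in [BH].
- Section 2.3 is in the spirit of Levinson's asymptotic integration [L].
- Section 3 is the standard argument for a weak local law; see [ESY, BK, LS].
- Bounding eigenvector overlaps by $\operatorname{Tr}(B\operatorname{Im}G)^2$ is as in [CES]. The approximate integration by parts in §5 is as in [KKP, BH].

Apart from textbook analysis, probability and linear algebra, we use only the solvability of (1) and the following standard inequality [BS, Lemma B.26]. Let $\mathbf w$ have independent centred entries with $\mathbb E|w_a|^2=1/N$ and $\mathbb E|\sqrt Nw_a|^p\le C_p$ for all $p$. Then for deterministic $A$ and $p\ge2$,
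$$\big\|\mathbf w^*A\mathbf w-N^{-1}\operatorname{Tr}A\big\|_{L^p}\le C_p'\,N^{-1}(\operatorname{Tr}AA^*)^{1/2}.\tag{3}$$
Applied to the concatenation of two independent such vectors, (3) gives the same bound for $\mathbf w^*A\mathbf w'$.

## 2. Uniqueness for the loop equations

Let $\mathcal S$ be the set of functions on $\mathbb C\setminus\mathbb R$ of the form
$$s(z)=c_0+c_1z+\sum_i\Big(\frac1{x_i-z}-\frac{x_i}{1+x_i^2}\Big),$$
where $c_0\in\mathbb R$, $c_1\ge0$, and $(x_i)$ is a finite or countable family of reals with $\sum_i(1+x_i^2)^{-1}<\infty$. Give $\mathcal S$ the topology of locally uniform convergence.

We use three standard properties of these Herglotz functions. On a compact set, $|s(z)|\le C|s(i)|$. The measure $\sum_i\delta_{x_i}$ depends continuously on $s$ in the vague topology. The sets $\{s\in\mathcal S:|s(i)|\le r\}$ are compact, by Montel's theorem and because vague limits of counting measures are counting measures.

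Let $\Psi$ be a polynomial in finitely many values $s(w)$, $w\notin\mathbb R$. For $z\notin\mathbb R$, define $\nabla_z\Psi$ by the Leibniz rule and
$$\nabla_zs(w)=\partial_w\frac{s(z)-s(w)}{z-w}=\sum_i\frac1{(x_i-z)(x_i-w)^2}.$$
Put
$$\Lambda_z(\Psi)=\Big(\theta\big(s(z)^2+1\big)+(1-\theta)s'(z)\Big)\Psi+\nabla_z\Psi .\tag{4}$$
The *loop equations* are $\mathbb E\Lambda_z(\Psi)=0$. Call a sequence of random $s_N\in\mathcal S$ *admissible* if each $s_N(i)$ has finite moments of all orders and $\mathbb E\Lambda_z(\Psi)\to0$ for every fixed $z$ and $\Psi$.

**Theorem 2** (cf. [BH]). *Fix $\theta\in\{1/2,1\}$. All admissible sequences converge in law to the same limit, and they satisfy $\sup_N\mathbb E|s_N(i)|^p<\infty$ for every $p$.*

### 2.1 An a priori bound

**Lemma 3.** *For an admissible sequence, an integer $p\ge1$ and $y=\operatorname{Im}z>0$,*
$$\limsup_N\mathbb E|s_N(z)-i|^{2p}\le(2+C/y)\,(Cp/y^2)^p ,$$
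*where $C$ is an absolute constant.*

*Proof.* Put $u=s_N(z)-i$ and $k=1+\operatorname{Im}s_N(z)\geq1$. Since $\bar u=s_N(\bar z)+i$, we may take $\Psi=u^{p-1}\bar u^p$. Then $(s_N(z)^2+1)\Psi=(s_N(z)+i)|u|^{2p}$ has imaginary part $k|u|^{2p}$. Also $|s_N'(z)|\le k/y$ and $|\nabla_zu|,|\nabla_z\bar u|\le k/y^2$. Taking imaginary parts in $\mathbb E\Lambda_z(\Psi)=o(1)$ gives
$$\theta\,\mathbb E\,k|yu|^{2p}\le\mathbb E\,k|yu|^{2p-1}+2p\,\mathbb E\,k|yu|^{2p-2}+o(1).$$
Define $r\ge0$ by $r^{2p}=\mathbb E\,k|yu|^{2p}/\mathbb Ek$. Hölder's inequality gives $\theta r^{2p}\le r^{2p-1}+2p\,r^{2p-2}+o(1)$, so $r^2\le Cp$ for large $N$. By the case $p=1$,
$$(\mathbb Ek)^2\le\mathbb Ek^2\le\mathbb E\,k(2+|u|)\le(2+C/y)\,\mathbb Ek .$$
Thus $\mathbb Ek\le2+C/y$, and the lemma follows. ∎

Admissible sequences are therefore tight, with bounded moments. The function $\Lambda_z(\Psi)$ is continuous on $\mathcal S$ and bounded by a polynomial in $|s(i)|$. So every subsequential limit $s$ satisfies the loop equations. Moreover $u(z)=s(z)-i\operatorname{sgn}(\operatorname{Im}z)$ satisfies
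$$\|u(z)\|_{L^p}\le C\sqrt p\,(y^{-1}+y^{-2}),\qquad y=|\operatorname{Im}z|,\quad p\ge1.\tag{5}$$

It remains to show that two such limits have the same law. By (5) the law is determined by the moments
$$\mathbb E\,s(w_1)\cdots s(w_L),\qquad w_1,\dots,w_L\notin\mathbb R,\tag{6}$$
which include conjugates because $\overline{s(w)}=s(\bar w)$. Fix $w_1,\dots,w_L$. In the rest of this section constants may depend on $L$.

### 2.2 Linear differential equations

To each $w_l$ attach a group of $1+1/\theta$ complex variables. One is a *numerator*, with charge $1$. The other $1/\theta$ are *denominators*, with charge $-\theta$. Each group has total charge zero. List all the variables as $\mathbf z=(z_1,\dots,z_J)$, with charges $q_1,\dots,q_J$.

Let $\Omega$ be the connected domain in which the numerators range over all of $\mathbb C$, while the denominators of group $l$ range over the half-plane containing $w_l$.

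The function $s$ is meromorphic and real on $\mathbb R$, and its poles are simple with negative integer residues. Hence $s=-\xi'/\xi$ for an entire function $\xi$ that is real on $\mathbb R$ and has only real zeros. Fix $\xi$, and a branch of $\log\xi$ on $\mathbb C^+$, by requiring $\log\xi(i)\in i[0,\pi)$. Define $\log\xi$ on $\mathbb C^-$ by reflection. Then
$$\Phi(\mathbf z)=\prod_j\xi(z_j)^{q_j}$$
is holomorphic on $\Omega$. With $D_j=-q_j^{-1}\partial_{z_j}$ we have $D_j\Phi=s(z_j)\Phi$.

**Size of $\Phi$.** Put $U(z)=-\log\xi(z)-iz\operatorname{sgn}(\operatorname{Im}z)$, so that $U'=u$ and $U(\bar z)=\overline{U(z)}$. If no $z_j$ is real and $\sigma_j=\operatorname{sgn}\operatorname{Im}z_j$, then
$$\Phi=e^{-i\sum_j\sigma_jq_jz_j}\,e^{-Y},\qquad Y=\sum_jq_jU(z_j).\tag{7}$$
The first factor has modulus $e^{h}$, where
$$h(\mathbf z)=\sum_jq_j|\operatorname{Im}z_j| .$$

Let $z_j^+$ be whichever of $z_j,\bar z_j$ lies in $\mathbb C^+$. Since $\sum_jq_j=0$, we have $\operatorname{Re}Y=\sum_jq_j\operatorname{Re}\int_{z_1^+}^{z_j^+}u$. By (5), $\operatorname{Re}Y$ is sub-Gaussian, locally uniformly in $\mathbf z$. In particular, if all $|\operatorname{Im}z_j|$ equal $y\ge1$ and all $|\operatorname{Re}z_j|\le\ell$, then
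$$\|\operatorname{Re}Y\|_{L^p}\le C\sqrt p\,\ell/y .\tag{8}$$
If in addition the charges in each half-plane sum to zero, we can integrate within each half-plane separately, and (8) holds for $Y$ itself. We recall that if $\|X\|_{L^p}\le A\sqrt p$ for all $p$, then $\mathbb Ee^{|X|}$ has a finite bound depending only on $A$, which tends to $1$ as $A\to0$.

It follows that all moments of $\Phi$ are locally bounded where no $z_j$ is real. They are in fact locally bounded on all of $\Omega$. Indeed $\partial_y\log|\xi(x+iy)|=\operatorname{Im}s(x+iy)$, so $|\xi(x+iy)|$ is nondecreasing in $|y|$. Hence $F=\mathbb E\Phi$ is holomorphic on $\Omega$ and can be differentiated under the expectation.

The function $F$ determines the moment (6). To see this, apply $D_j$ once for each numerator. Then set all variables of group $l$ equal to $w_l$, for each $l$, at which point $\Phi=1$.

**Lemma 4.** *Put $c_{jk}=q_k/(\theta(z_j-z_k))$. At the points of $\Omega$ with distinct coordinates,*
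$$\mathcal L_jF=0\quad(1\le j\le J),\qquad \mathcal L_j=D_j^2+1-\sum_{k\ne j}c_{jk}(D_j-D_k).\tag{9}$$

*Proof.* By analytic continuation we may assume that each numerator lies in the same half-plane as the denominators of its group. Then $\log\Phi=\sum_kq_k\log\xi(z_k)$ is a linear combination of integrals of $s$ over segments in $\mathbb C\setminus\mathbb R$. In particular it is sub-Gaussian.

Integrate the loop equation for $\Psi=s(\zeta_1)\cdots s(\zeta_p)$ over these segments in each $\zeta_l$. This gives the loop equation for $\Psi=(\log\Phi)^p$, where
$$\nabla_z\log\Phi=-\sum_kq_k\frac{s(z)-s(z_k)}{z-z_k}.$$
Summing the exponential series, by dominated convergence, gives the loop equation for $\Psi=\Phi$. At $z=z_j$ it reads
$$\mathbb E\Big[\Big(\theta\big(s(z_j)^2+1\big)+(1-\theta-q_j)s'(z_j)-\sum_{k\ne j}q_k\frac{s(z_j)-s(z_k)}{z_j-z_k}\Big)\Phi\Big]=0 .$$
For both $q_j=1$ and $q_j=-\theta$ we have $1-\theta-q_j=-\theta/q_j$. Since $D_j^2\Phi=(s(z_j)^2-s'(z_j)/q_j)\Phi$, dividing by $\theta$ gives (9). ∎

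### 2.3 Approximate diagonalization

Let $F$ be any holomorphic solution of (9) on $\Omega$. Put
$$d=\min_{j\ne k}|z_j-z_k|,\qquad D_I=\prod_{j\in I}D_j,\qquad [F]=\max_{I\subset\{1,\dots,J\}}|D_IF| .$$
For $d\ge1$, every partial derivative satisfies
$$|\partial^{\mathbf k}F|\le C_{\mathbf k}[F].\tag{10}$$
This follows by induction on the order. If some variable is differentiated twice, a derivative of (9) expresses $\partial^{\mathbf k}F$ through derivatives of lower order, with bounded coefficients.

For $\varepsilon\in\{\pm1\}^J$ define
$$c_j^\pm=\sum_{k\ne j:\ \varepsilon_k=\pm\varepsilon_j}c_{jk},\qquad P_j=D_j+i\varepsilon_j-c_j^+,\qquad F_\varepsilon=P_1\cdots P_JF .$$
By (10),
$$F_\varepsilon=\prod_j(D_j+i\varepsilon_j)F+O(d^{-1}[F]).\tag{11}$$
The $2^J$ products $\prod_j(D_j+i\varepsilon_j)$ span the same space as the $D_I$. So there is a constant $d_0\geq1$ such that $\max_\varepsilon|F_\varepsilon|\asymp[F]$ for $d\ge d_0$.

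**Lemma 5.** *For $d\ge1$, we have $(D_j-i\varepsilon_j-c_j^-)F_\varepsilon=O(d^{-2}[F])$.*

*Proof.* Consider the algebra of differential operators whose coefficients are polynomials in the $(z_j-z_k)^{-1}$. The terms containing at least two such factors span a two-sided ideal $\mathcal I$. This ideal contains all commutators, so the quotient is commutative.

Write $\equiv$ for equality modulo $\mathcal I$ and the left multiples of $\mathcal L_1,\dots,\mathcal L_J$. By (9) and (10), an operator $\equiv0$ maps $F$ to $O(d^{-2}[F])$. Multiplying out,
$$(D_j-i\varepsilon_j-c_j^-)P_j\equiv D_j^2+1-\sum_{k\ne j}c_{jk}(D_j-i\varepsilon_k)\equiv-\sum_{k\ne j}c_{jk}(D_k-i\varepsilon_k).$$
The $k$-th term on the right is annihilated by $P_k$, because
$$c_{jk}(D_k-i\varepsilon_k)P_k\equiv c_{jk}(D_k^2+1)\equiv c_{jk}\mathcal L_k\equiv0 .$$
Hence $(D_j-i\varepsilon_j-c_j^-)P_1\cdots P_J\equiv0$. ∎

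The operators $D_j-i\varepsilon_j-c_j^-$ annihilate every branch of
$$\Theta_\varepsilon=e^{-i\sum_j\varepsilon_jq_jz_j}\prod_{j<k,\ \varepsilon_j\ne\varepsilon_k}(z_j-z_k)^{-q_jq_k/\theta}.$$
So Lemma 5 says that the gradient of $F_\varepsilon/\Theta_\varepsilon$ is $O(d^{-2}[F]/|\Theta_\varepsilon|)$.

We normalize by $e^{h}$. With $y_j=\operatorname{Im}z_j$, put
$$v_\varepsilon=e^{-h}|F_\varepsilon|,\qquad v=\max_\varepsilon v_\varepsilon,$$
$$\varphi_\varepsilon=e^{-h}|\Theta_\varepsilon|=e^{\sum_jq_j(\varepsilon_jy_j-|y_j|)}\prod_{j<k,\ \varepsilon_j\ne\varepsilon_k}|z_j-z_k|^{-q_jq_k/\theta}.\tag{12}$$
Let $Q_\varepsilon=\sum_{j:\varepsilon_j=1}q_j$. The remaining charges sum to $-Q_\varepsilon$. Hence the exponents in the product in (12) add up to $Q_\varepsilon^2/\theta$. The proof rests on the fact that this number is nonnegative.

Suppose that $\varphi_\varepsilon\ge c\,\varphi_\varepsilon(\mathbf z)$ along a path from $\mathbf z$ to $\mathbf z'$ in $\Omega\cap\{d\ge d_0\}$. Integrating the gradient bound gives
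$$v_\varepsilon(\mathbf z)\le\frac{\varphi_\varepsilon(\mathbf z)}{\varphi_\varepsilon(\mathbf z')}\,v_\varepsilon(\mathbf z')+\frac Cc\int_{\rm path}\frac{v}{d^2},\tag{13}$$
where the integral is with respect to arc length.

### 2.4 Three paths

Now let $F=\mathbb E\Phi^{(1)}-\mathbb E\Phi^{(2)}$ be the difference of the functions built from two subsequential limits. We prove that $F=0$. For large $t$, consider the box
$$\mathcal B_t=\big\{\mathbf z\in\Omega:\ \operatorname{Re}z_j=jt\text{ for all }j,\ \ |y_j|=t\text{ for denominators},\ \ |y_j|\le t\text{ for numerators}\big\}.$$
On $\mathcal B_t$ all distances $|z_j-z_k|$ lie in $[t,Ct]$. The constants below do not depend on $t$.

**Step 1: $v\le C/t$ at the corners of $\mathcal B_t$.** A corner has coordinates $z_j=jt+i\sigma_jt$ with $\sigma\in\{\pm1\}^J$. Leave it along the path
$$z_j(r)=jr+i\sigma_jy,\qquad y=r^{3/2}t^{-1/2},\qquad r\ge t .$$
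Here $d\ge r$ and the speed is at most $C(r/t)^{1/2}$, so $\int_{\rm path}d^{-2}\le C/t$.

Since $y\ge r$, (7) and (8) show that $e^{-h}\Phi^{(1)}$ and $e^{-h}\Phi^{(2)}$ are bounded in $L^2$ along the path. By (5), $s(z_j)=i\sigma_j+O(1/y)$ in every $L^p$. Hence
$$e^{-h}|F|\le C,\qquad e^{-h}\Big|D_IF-F\prod_{j\in I}i\sigma_j\Big|\le C/y .$$
Together with (11), this gives along the path
$$v\le C,\qquad v_\varepsilon\le C/r\quad(\varepsilon\ne\sigma),\qquad v_\sigma\le Ce^{-h}|F|+C/r .$$

Only $v_\sigma$ remains to be bounded. Points in opposite half-planes are at distance $\asymp y$, so $\varphi_\sigma\asymp y^{Q_\sigma^2/\theta}$ and (13) applies. We claim that its first term tends to $0$ as the endpoint goes to infinity.

- If $Q_\sigma\ne0$, this holds because $\varphi_\sigma\to\infty$.
- If $Q_\sigma=0$, then (8) holds for $Y$, with $\ell/y=Jr/y\to0$. So $\mathbb Ee^{-Y}\to1$ for both limits. By (7), $e^{-h}F\to0$, and therefore $v_\sigma\to0$.

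In both cases (13) gives $v_\sigma\le C/t$ at the corner.

**Step 2: $v\le C/t$ on all of $\mathcal B_t$.** Let $\mathbf z\in\mathcal B_t$ and let $\varepsilon$ be arbitrary. Move along the straight segment to the corner at which $y_j=\varepsilon_jt$ for every numerator. For a numerator, $q_j=1$ and $\varepsilon_jy_j-|y_j|=2\min(\varepsilon_jy_j,0)$ is nondecreasing along the segment. The denominators do not move, and the product in (12) changes by a bounded factor.

So (13) applies. The segment has length at most $Ct$, and Step 1 gives
$$\max_{\mathcal B_t}v\le\frac Ct+\frac Ct\max_{\mathcal B_t}v .$$
For large $t$ the last term can be absorbed into the left side.

**Step 3: $F=0$.** Let $\mathbf z(t)=t\,\mathbf z(1)$ be the centre of $\mathcal B_t$. There the numerators are real, and each denominator has $y_j=\sigma_jt$ for a fixed sign $\sigma_j$. For every $\varepsilon$, the function
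$$\varphi_\varepsilon(\mathbf z(t))=c_\varepsilon\,t^{Q_\varepsilon^2/\theta}\exp\Big(\theta t\sum_{\rm denominators}(1-\varepsilon_j\sigma_j)\Big)$$
is nondecreasing in $t$. By Step 2, $v(\mathbf z(t))\to0$. Applying (13) along this ray, out to infinity, gives
$$v(\mathbf z(t))\le C\int_t^\infty v(\mathbf z(r))\frac{dr}{r^2},\qquad\text{so}\qquad\sup_{r\ge t}v(\mathbf z(r))\le\frac Ct\sup_{r\ge t}v(\mathbf z(r))<\infty .$$
Thus $v(\mathbf z(t))=0$ for large $t$. By (10), all derivatives of $F$ vanish at such a point, so $F=0$ on $\Omega$.

The two limits therefore have the same moments (6). This proves Theorem 2. ∎

## 3. A weak local law

We assume (D) and $\rho_\nu(E)>0$ until the last step of §5. Write $\langle A\rangle=N^{-1}\operatorname{Tr}A$, $\eta=\operatorname{Im}z$, and
$$G=(H-z)^{-1},\qquad g=\langle G\rangle,\qquad m=m_{\nu_N}(z),\qquad M=(V-z-m)^{-1}=\operatorname{diag}(M_a).$$

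### Deterministic bounds

Equation (1) says $\langle M\rangle=m$. Its imaginary part gives $\langle|M|^2\rangle=\operatorname{Im}m/(\eta+\operatorname{Im}m)\le1$. Hence $|m|\le1$, and
$$\operatorname{Re}\big(1-\langle M^2\rangle\big)=1-\langle|M|^2\rangle+2\langle(\operatorname{Im}M)^2\rangle\ge\frac\eta{\eta+1}+2(\operatorname{Im}m)^2 .$$
Since $m'=\langle M^2\rangle/(1-\langle M^2\rangle)$, the function $(\operatorname{Im}m)^3$ is $\frac32$-Lipschitz on $\mathbb C^+$. The same argument applies to $m_\nu$.

Every limit point of $m_{\nu_N}(z)$ solves (1) for $\nu$, so $m_{\nu_N}\to m_\nu$ pointwise. By the Lipschitz bound, $\operatorname{Im}m_{\nu_N}(z_N)\to\pi\rho_\nu(E)$ whenever $z_N\to E$. Also, there is $\kappa>0$ such that, for large $N$, $\operatorname{Im}m\ge\kappa$ when $|\operatorname{Re}z-E|\le\kappa$ and $\eta\le\kappa$. Thus on the whole strip $|\operatorname{Re}z-E|\le\kappa$, $\eta>0$,
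$$\|M\|\le C,\qquad|1-\langle M^2\rangle|\ge c,\qquad|m'|\le C .\tag{14}$$
In particular $m$ and $M$ extend continuously to the base of the strip, and $\langle|M|^2\rangle=1$ there.

### The local law

Write $X\prec Y$, or $X=O_\prec(Y)$, if for all $\tau,p>0$ we have $\mathbb P(|X|>N^\tau Y)\le N^{-p}$ for large $N$, uniformly in indices and spectral parameters. The variables whose expectations we take all have $L^2$ norm at most $N^C$. For them, $X\prec Y$ with deterministic $Y\ge N^{-C}$ implies $\mathbb E|X|\prec Y$.

A superscript $(a)$ or $(ab)$ means that those rows and columns of $H$ are deleted. Traces are still normalized by $N^{-1}$. By interlacing, $g^{(a)}$ and $g^{(ab)}$ differ from $g$ by $O(1/(N\eta))$. We write $\mathbf w_a$ for column $a$ of $W$ without the deleted rows.

**Lemma 6.** *Fix $\gamma,c>0$, and let $|\operatorname{Re}z-E|\le\kappa$. Then*
$$|g-m|+\max_a|G_{aa}^{-1}-M_a^{-1}|\prec(N\eta)^{-1/2}\qquad(N^{-1+\gamma}\le\eta\le1),\tag{15}$$
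$$\max_{a,b}|G_{ab}|\prec1\qquad(c/N\le\eta\le1).\tag{16}$$

*Proof.* Schur's formula gives
$$G_{aa}^{-1}=M_a^{-1}-(g-m)+\Upsilon_a,\qquad\Upsilon_a=W_{aa}+g-\mathbf w_a^*G^{(a)}\mathbf w_a .$$
Use (3), interlacing, and the identity $N^{-2}\operatorname{Tr}G^{(a)}G^{(a)*}=\operatorname{Im}g^{(a)}/(N\eta)$. For bounded $\eta\ge1/N$ they give
$$\Upsilon:=\max_a|\Upsilon_a|\prec\Big(\frac{1+|g|}{N\eta}\Big)^{1/2}.$$

Put $\Delta=|g-m|$. If $\Delta$ and $\Upsilon$ are small, then $G_{aa}=M_a+M_a^2(g-m)+O(\Delta^2+\Upsilon)$. Averaging over $a$ and using (14) gives $\Delta\le C(\Delta^2+\Upsilon)$. So there is $c_*\in(0,1)$, depending only on the constants in (14), such that $\Delta,\Upsilon\le c_*$ implies $\Delta\le C\Upsilon$.

Fix $\tau<\gamma/2$. Descend from the height $2/c_*$ to the desired height in $O(N^3)$ steps of size at most $N^{-3}$. By a union bound, outside an event of probability $N^{-p}$, the implication
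$$\Delta\le c_*\quad\Longrightarrow\quad\Delta+\Upsilon\le N^\tau(N\eta)^{-1/2}\le c_*/2$$
holds at all these heights. At the first height, $\Delta\le2/\eta=c_*$. Since $\Delta$ is $2N^2$-Lipschitz in $\eta$, the conclusion at one height gives the hypothesis at the next. This proves (15).

By (15), $\operatorname{Im}G_{aa}\prec1$ for $\eta\ge N^{-1+\gamma}$. The function $\eta\operatorname{Im}G_{aa}$ is nondecreasing in $\eta$, and $\gamma$ is arbitrary. So $\operatorname{Im}G_{aa}\prec1$ for $\eta\ge c/N$. For $z=x+i\eta$ and real $\lambda$,
$$\frac1{|\lambda-z|}\le1+4\sum_{k\ge0:\ 2^k\eta\le1}\operatorname{Im}\frac1{\lambda-x-i2^k\eta}.$$
Hence the diagonal entries of $|H-z|^{-1}$ are $\prec1$. The spectral theorem and the Cauchy–Schwarz inequality give (16). ∎

## 4. Removing the deformation

Fix a sequence $E_N\to E$, and a sequence $K=K_N$ with $N^\gamma\le K\le N^{1/2}$ for some $\gamma>0$. From now on $\eta=K/N$, and **$m$ and $M$ denote their values at the real point $E_N$**. Write $m=\alpha+i\varrho$, so that $\varrho\to\pi\rho_\nu(E)$.

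The real diagonal matrix
$$B=V-E_N-2\alpha=M^{-1}-\bar m$$
satisfies
$$\|BM\|\le C,\qquad\langle BM\rangle=1-|m|^2,\qquad\langle B|M|^2\rangle=\bar m-\bar m=0 .\tag{17}$$
The only trace of $V$ in the loop equations will be the term
$$T(z)=\langle BG(z)\rangle-1+|m|^2=\langle B(G(z)-M)\rangle .$$

Suppose $|z-E_N|\le3\eta$ and $N\operatorname{Im}z\ge\sqrt K$. Then (14) and (15) give
$$|g-m|+\max_a|G_{aa}/M_a-1|\prec(N\operatorname{Im}z)^{-1/2},\qquad\text{and so}\qquad T(z)\prec(N\operatorname{Im}z)^{-1/2}.\tag{18}$$
The next lemma shows that, on average over the energy, $T$ is still small at the microscopic scale. It is the only place where the energy average is used.

**Lemma 7.** *Let $x$ be uniform on $[E_N-\eta,E_N+\eta]$ and independent of $W$. For fixed $w\notin\mathbb R$,*
$$\mathbb E\,\big|T\big(x+w/(N\varrho)\big)\big|\prec K^{-1/4}.$$

*Proof.* **Second moments.** Let $G=G(E_N+i\eta)$ and $a\ne b$. Apply Schur's formula, (3) and (18) to the $\{a,b\}$ block of $G$. The inverse of this block has diagonal entries $M_a^{-1}+O_\prec(K^{-1/2})$ and $M_b^{-1}+O_\prec(K^{-1/2})$. Its off-diagonal entries are $Z_{ab}$ and $Z_{ba}$, where
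$$Z_{ab}=W_{ab}-\mathbf w_a^*G^{(ab)}\mathbf w_b\prec K^{-1/2}.$$
Inverting gives $G_{ab}=-M_aM_b\big(Z_{ab}+O_\prec(K^{-1})\big)$. By independence, in both symmetry classes,
$$\mathbb E|Z_{ab}|^2=\frac1N+\frac{\mathbb E\operatorname{Im}g^{(ab)}}K=\frac\varrho K+O_\prec(K^{-3/2}),$$
$$\mathbb EZ_{ab}Z_{ba}=\frac1N+\frac{\mathbb E\,\partial_zg^{(ab)}}N\prec K^{-3/2}.$$
The last bound is Cauchy's estimate for $g^{(ab)}-m$ on a circle of radius $\eta/2$.

Put $\operatorname{Im}G=(G-G^*)/2i$. Since $4|(\operatorname{Im}G)_{ab}|^2=|G_{ab}|^2+|G_{ba}|^2-2\operatorname{Re}(G_{ab}G_{ba})$, we obtain
$$\mathbb E|(\operatorname{Im}G)_{ab}|^2=|M_a|^2|M_b|^2\Big(\frac\varrho{2K}+O_\prec(K^{-3/2})\Big).$$
Multiply by $B_{aa}B_{bb}$ and sum over $a$ and $b$. The terms $a=b$ contribute $O_\prec(N)$, and the main term vanishes by (17):
$$\mathbb E\operatorname{Tr}(B\operatorname{Im}G)^2=\frac\varrho{2K}\big(\operatorname{Tr}B|M|^2\big)^2+O_\prec(N^2K^{-3/2}+N)\prec N^2K^{-3/2}.\tag{19}$$

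**Eigenvector overlaps.** Let $\psi_i$ be orthonormal eigenvectors of $H$, and put
$$\chi_i=\psi_i^*B\psi_i,\qquad p_i=\frac{\eta^2}{(\lambda_i-E_N)^2+\eta^2}\le1 .$$
Then
$$\eta^2\operatorname{Tr}(B\operatorname{Im}G)^2=\sum_{i,j}p_ip_j|\psi_i^*B\psi_j|^2\ge\sum_ip_i^2\chi_i^2 ,$$
so (19) gives $\mathbb E\sum_ip_i^2\chi_i^2\prec K^{1/2}$. By (17) and (18), $\sum_ip_i=K\operatorname{Im}g\prec K$ and $\sum_ip_i|\chi_i|\le K\langle|B|\operatorname{Im}G\rangle\prec K$. With the Cauchy–Schwarz inequality we get
$$\mathbb E\sum_ip_i^2|\chi_i|\prec K^{3/4},\qquad\mathbb E\sum_ip_i|\chi_i|\prec K .\tag{20}$$

**The microscopic scale.** Since $T(\bar z)=\overline{T(z)}$, we may assume $\operatorname{Im}w>0$. Put $z=x+w/(N\varrho)$ and $z'=z+i\sqrt K/N$. By (18), $T(z')\prec K^{-1/4}$. Moreover
$$|T(z)-T(z')|\le\sum_i|\chi_i|\,\frac{\sqrt K}{N^2|\lambda_i-z|\,|\lambda_i-z'|}.$$
If $|\lambda_i-E_N|\ge2\eta$, the fraction is at most $CK^{-3/2}p_i$. Otherwise $p_i\ge1/5$, and the average of the fraction over $x$ is at most
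$$\frac CK\int_{\mathbb R}\frac{\sqrt K\,dt}{(|t|+1)(|t|+\sqrt K)}\le\frac{C\log N}K\,p_i^2 .$$
By (20), $\mathbb E|T(z)-T(z')|\prec K^{-1/2}+K^{-1/4}$. ∎

## 5. The loop equations for $H$, and the proof of Theorem 1

With $x$ as in Lemma 7, put $x_i=N\varrho(\lambda_i-x)$ and
$$s_N(w)=\frac{g\big(x+w/(N\varrho)\big)-\alpha}\varrho=\sum_i\frac1{x_i-w}-\frac\alpha\varrho .$$
This is a random element of $\mathcal S$, and $|s_N(i)|\le N+C$.

**Lemma 8.** *The sequence $s_N$ is admissible. If $V=0$ and $E_N=E'\in(-2,2)$, it is also admissible with $x=E'$ fixed.*

*Proof.* Fix $w$ and $\Psi$, and condition on $x$. Put $z=x+w/(N\varrho)$, $G=G(z)$, $\partial_\mu=\partial/\partial W_\mu$ and $R_\mu=\langle e_\mu G\rangle\Psi$. Taylor's formula in the variable $W_\mu$ gives
$$\Big|\mathbb EW_\mu R_\mu-\frac1{\theta N}\mathbb E\,\partial_\mu R_\mu\Big|\le\mathbb E\Big[\Big(|W_\mu|^3+\frac{|W_\mu|}{\theta N}\Big)\sup|\partial_\mu^2R_\mu|\Big].$$
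The supremum is over replacements of $W_\mu$ by numbers of no larger modulus.

Let $\Gamma$ be the largest modulus of a resolvent entry at the finitely many spectral parameters involved. Since $\partial_\mu G=-Ge_\mu G$, we have $|\partial_\mu^2R_\mu|\le CN^{-1}(1+\Gamma)^C$. By (16), $\Gamma\prec1$. After a replacement, the new value $\tilde\Gamma$ satisfies $\tilde\Gamma\le\Gamma+C|W_\mu|\Gamma\tilde\Gamma$ by the resolvent identity. So $\sup\tilde\Gamma\prec1$, and always $\tilde\Gamma\le CN$.

Each error is therefore $\prec N^{-5/2}$. Summing over the at most $N^2$ indices $\mu$ gives
$$\theta\,\mathbb E\langle WG\rangle\Psi=\frac1N\sum_\mu\mathbb E\,\partial_\mu R_\mu+O_\prec(N^{-1/2}).\tag{21}$$

For matrices $A,A'$ that are functions of $H$, and hence symmetric in the real case,
$$\sum_\mu e_\mu Ae_\mu=\theta\operatorname{Tr}A+(1-\theta)A,\qquad\sum_\mu\operatorname{Tr}(e_\mu A)\operatorname{Tr}(e_\mu A')=\operatorname{Tr}AA' .$$
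With $z'=x+w'/(N\varrho)$, these identities give
$$\frac1N\sum_\mu\partial_\mu\langle e_\mu G\rangle=-\theta g^2-(1-\theta)\varrho^2s_N'(w),$$
$$\frac1N\sum_\mu\langle e_\mu G\rangle\,\partial_\mu s_N(w')=-\frac{\operatorname{Tr}G(z)G(z')^2}{N^3\varrho}=-\varrho^2\,\nabla_ws_N(w').$$
On the other hand, $WG=1+(z-V)G$ and $V=B+E_N+2\alpha$ give
$$\langle WG\rangle+g^2=\varrho^2\big(s_N(w)^2+1\big)-T(z)+(z-E_N)g .$$
The last term is $\prec N^{-1/2}$. Inserting these three formulas into (21) and averaging over $x$ yields
$$\varrho^2\,\mathbb E\Lambda_w(\Psi)=\theta\,\mathbb E\,[T(z)\Psi]+O_\prec(N^{-1/2}).$$
Since $\Psi\prec1$, Lemma 7 shows that the right side tends to zero.

If $V=0$ and $E_N=E'$, then $\alpha=-E'/2$, so $B=0$ and $T=0$. In this case no average over $x$ is needed. ∎

**Proof of Theorem 1.** For $s\in\mathcal S$ and $r>0$, put
$$S(s,r)=\sum_{i_1,\dots,i_n\ \rm distinct}f(rx_{i_1},\dots,rx_{i_n}).$$
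By inclusion–exclusion, this is a combination of integrals of compactly supported continuous functions against powers of $\sum_i\delta_{x_i}$. So it is continuous in $(s,r)$. For $r$ near $1/\pi$ it is bounded by $C(\operatorname{Im}s(i))^n$.

Let $s$ have the limit law in Theorem 2, and put $\mathcal C_\infty=\mathbb ES(s,1/\pi)$. Recall that $\rho_\nu(E)/\varrho\to1/\pi$. Lemma 8 and Theorem 2, including its moment bound, give
$$\frac1{2\eta}\int_{E_N-\eta}^{E_N+\eta}\mathcal C_H(x,\rho_\nu(E))\,dx=\mathbb E\,S\big(s_N,\rho_\nu(E)/\varrho\big)\longrightarrow\mathcal C_\infty .\tag{22}$$
In the same way, the second part of Lemma 8 gives $\mathcal C_W(E',\rho_{\rm sc}(E'))\to\mathcal C_\infty$ for every Wigner matrix $W$, and in particular for $W^{\rm G}$.

*Case (D).* We may assume $\delta\le1/3$. Divide $[E-b_N,E+b_N]$ into equal intervals of half-length $K/N$, with $N^\delta\le K\le2N^\delta$. For each $N$, choose the interval whose average is farthest from $\mathcal C_\infty$. Its centre $E_N$ tends to $E$, so (22) applies to it. Hence the first quantity in (2) tends to $\mathcal C_\infty$.

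*Case (R).* Call $V$ good if its entries lie in $\operatorname{supp}\nu$ and the distribution functions of $\nu_N$ and $\nu$ differ by at most $N^{-1/4}$. Every sequence of good matrices satisfies (D). So, conditionally on $V$, the convergence just proved is uniform over good $V$.

By the Dvoretzky–Kiefer–Wolfowitz inequality [M], $V$ fails to be good with probability at most $2e^{-2\sqrt N}$. The sum defining $\mathcal C_H$ is at most $N^n\|f\|_\infty$ in modulus, so this event contributes $o(1)$. ∎

## 6. The hypotheses of Lee, Schnelli, Stetler and Yau

The Wigner matrices of [LSSY] have subexponential tails, so they satisfy our moment condition. Their measure $\nu$ is compactly supported and satisfies
$$\inf_{x\in I_\nu}\int\frac{\nu(dv)}{(v-x)^2}>1,\tag{23}$$
where $I_\nu$ is the convex hull of $\operatorname{supp}\nu$. Their random $V$ satisfies (R).

For deterministic $V$, they assume that the Stieltjes transform of $\nu_N$ converges to that of $\nu$, which gives weak convergence. They also assume (23) for $\nu_N$. Then every point of $I_{\nu_N}$ is within distance $1$ of some $V_a$, so $\|V\|\le2N+C$. Thus (D) holds.

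Finally, their energy $E$ is interior to $\operatorname{supp}\rho_\nu$. We check that this forces $\rho_\nu(E)>0$. Suppose $\rho_\nu(E)=0$, and let $\omega\in\mathbb R$ be a limit point of $z+m_\nu(z)$ as $z=E+iy$, $y\downarrow0$. As in §3, $\int|v-z-m_\nu(z)|^{-2}\nu(dv)\le1$. By Fatou's lemma, $\int(v-\omega)^{-2}\nu(dv)\le1$. By (23), $\omega\notin I_\nu$, and by symmetry we may assume $\omega>\max I_\nu$.

The function $k(\zeta)=\zeta-\int(v-\zeta)^{-1}\nu(dv)$ satisfies $k(\omega)=E$ and $k'>0$ on $(\omega,\infty)$. It maps this half-line onto $(E,\infty)$. Near each point of $(E,\infty)$, the function $k^{-1}(z)-z$ solves (1), lies in $\mathbb C^+$ for $z\in\mathbb C^+$, and is real for real $z$. By uniqueness it equals $m_\nu(z)$. So $\rho_\nu$ vanishes on $(E,\infty)$, a contradiction.

Theorems 2.5 and 2.6 of [LSSY] therefore follow from Theorem 1.
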